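# The covariant and canonical symplectic forms agree: a proof by a cutoff in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margalef-Bentabol and Villaseñor proved that the covariant and canonical symplectic forms coincide for local field theories of any order on spacetimes with boundary. We give a short proof that treats all orders, and the bulk and the boundary, at once. Both symplectic potentials are the same limit: the first variation of the action over a thin time slab in which the variation is switched on. The proof uses only Stokes' theorem, Fubini's theorem and the product rule.

## 1. Known results and what is new

Barnich, Henneaux and Schomblond [3] proved the equivalence for first-order theories without boundary. The passage from the multisymplectic to the canonical formalism was developed by Gotay [4] in higher order and by Gotay, Isenberg and Marsden [5] in first order. Borsboom [6] recently studied boundary conditions in the first-order framework.

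The covariant symplectic form in the presence of a boundary was constructed by Harlow and Wu [7] and by Margalef-Bentabol and Villaseñor [2]. The general equivalence theorem, in any order and with boundary, is due to the latter authors [1]. Theirs is the only proof I know in this generality. It has four stages:

1. Integrate by parts in space to obtain bulk and boundary momentum densities.
2. Lift these densities to spacetime and build symplectic potentials from them.
3. Compare these with the given potentials by applying the horizontal exactness theorem for the variational bicomplex [8, 9], first in the bulk and then on the boundary.
4. Extend the computation to higher order by induction.

**What is new.** The proof below replaces these stages by one observation: an integral with bounded integrand over a shrinking time interval tends to zero. It needs no exactness theorem, no momentum densities, no formula for the covariant potentials and no separate higher-order argument. It uses no result of [1] or [2].

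The proof also removes a hypothesis. Stage 1 presupposes a splitting of the spatial boundary term that does not follow from the covariant assumptions (§4.3), and we do not need it.

**Ideas used.** Reading the symplectic potential as an endpoint term in the variation of the action is classical [10]. Versions of (6) below appear in [2, 7], and (7) is Ostrogradsky's first variation formula. Cutoffs in time are also familiar. Bernardes, Erler and Fırat [11] use one to define a symplectic form for nonlocal theories, and Ali and Stettinger [12] relate that form to the covariant one. Here the cutoff is applied to the first variation, where it identifies the covariant potential with the canonical one.

## 2. Definitions and statement

The setting is that of [1].

### Spacetime and fields

Let $M=\mathbb R\times\Sigma$, where $\Sigma$ is oriented and has a possibly empty boundary, and put $\Sigma_t=\{t\}\times\Sigma$. Orient $M$ by $dt\wedge\mathrm{vol}_\Sigma$ and all boundaries by Stokes' convention. Then $\partial M$ is oriented by $-dt\wedge\mathrm{vol}_{\partial\Sigma}$.

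Splitting tensors into time and space components identifies a field $\phi$ on $M$ with a curve $q(t)$ in a space $Q$ of fields on $\Sigma$. The field space is $\mathcal F=C^\infty(\mathbb R,Q)$. The space $Q$ may be nonlinear and may incorporate boundary conditions. Any pointwise choice of variables is allowed, such as lapse, shift and spatial metric.

A *variation* is the derivative $X=\partial_u q_u|_{u=0}$ of a smooth family in $\mathcal F$. If $\chi:\mathbb R\to[0,1]$ is smooth, then $\chi X$ is again a variation, since it comes from the family $t\mapsto q_{u\chi(t)}(t)$.

We write $d$ for the exterior derivative on $M$ and $\delta$ for the one on $\mathcal F$. On a two-parameter family of fields, a one-form $\alpha$ has
$$\delta\alpha(\partial_u\phi,\partial_v\phi)=\partial_u\big(\alpha(\partial_v\phi)\big)-\partial_v\big(\alpha(\partial_u\phi)\big).$$

If $\Sigma$ is compact, no analytic assumption is needed. Otherwise we make the standing assumption of [1, 2]: the fall-off in $Q$ is such that spatial integrals converge, can be differentiated under the integral sign, and obey Fubini's and Stokes' theorems with no term at infinity.

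### The covariant form

The action is $\int_M L-\int_{\partial M}\ell$, where $L$ and $\ell$ are local top forms. *Local* means that the value at a point depends smoothly on that point and on finitely many derivatives of the arguments there. The action is assumed to define a *good variational principle*:
$$
\delta L(X)=E\cdot X+d\Theta(X),\qquad
\delta\ell(X)-\Theta(X)|_{\partial M}=b\cdot X-d\theta(X). \tag{1}
$$
Here $E,b,\Theta,\theta$ are local, $\Theta$ and $\theta$ are linear in $X$, and the pairings $E\cdot X$ and $b\cdot X$ contain no derivatives of $X$. Fix any $\Theta,\theta$ satisfying (1). The solution space is $\mathrm{Sol}=\{E=0,\ b=0\}$.

For a Cauchy surface $C$, set
$$
\alpha_C(X)=\int_C\Theta(X)-\int_{\partial C}\theta(X),\qquad \Omega_C=\delta\alpha_C. \tag{2}
$$
The covariant symplectic form is the restriction of $\Omega_C$ to $\mathrm{Sol}$.

We use only one property of Cauchy surfaces. Any two of them, $C$ and $C'$, enclose a region $R$ with $\partial R=C-C'+\Gamma$ and $\Gamma\subset\partial M$. If the surfaces cross, $R$ is counted with signs. The action of this region is
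$$S_R=\int_R L-\int_\Gamma\ell .$$
For the slab $R=[s,t]\times\Sigma$ we write $S_{[s,t]}$.

### The canonical form

The canonical Lagrangian is
$$
\mathcal L\big(t,q,\dot q,\dots,q^{(K)}\big)=\int_{\Sigma_t}\iota_{\partial_t}L+\int_{\partial\Sigma_t}\iota_{\partial_t}\ell ,
$$
where $K\ge1$ bounds the number of time derivatives. Fubini's theorem and the orientation of $\partial M$ give
$$
S_{[s,t]}=\int_s^t\mathcal L\,d\tau. \tag{3}
$$

Let $\partial_k\mathcal L$ be the differential of $\mathcal L$ with respect to $q^{(k)}$. It is a linear functional on spatial fields. Along a curve $q$, define
$$
p_{K+1}=0,\qquad p_k=\partial_k\mathcal L-\dot p_{k+1}\quad(k=K,\dots,0), \tag{4}
$$
where $\langle\dot p,w\rangle=\frac d{dt}\langle p,w\rangle$ for fixed $w$. Then $p_1,\dots,p_K$ are the Ostrogradsky momenta and $p_0$ is the Euler–Lagrange expression. For nonlinear $Q$, formula (4) is read in a chart, as usual. We use it only on arbitrarily short time intervals, so one chart suffices.

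The canonical data at time $t$ are given by
$$
P_t:\mathcal F\to T^*(T^{K-1}Q),\qquad P_t(\phi)=\big(q,\dots,q^{(K-1)};\,p_1,\dots,p_K\big)(t).
$$
For $K=1$ this is the usual Legendre transform of $(q(t),\dot q(t))$. The tautological one-form $\lambda$ of the cotangent bundle pulls back to
$$
\beta_t(X):=(P_t^*\lambda)(X)=\sum_{k=1}^K\big\langle p_k(t),X^{(k-1)}(t)\big\rangle. \tag{5}
$$
The canonical symplectic form is $\omega=\delta\lambda$. This is the sign convention $\delta p\wedge\delta q$ of the final formulas in [1].

For a degenerate Lagrangian, [1] restricts $\omega$ to the primary constraint submanifold. Since $P_t$ takes its values there, this does not change $P_t^*\omega$. We make no regularity assumption on $\mathcal L$.

> **Theorem.** For every local action satisfying (1), of any order, and every $t$,
> $$\alpha_{\Sigma_t}=P_t^*\lambda\qquad\text{and}\qquad\Omega_{\Sigma_t}=P_t^*\omega\qquad\text{on all of }\mathcal F .$$
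> On $\mathrm{Sol}$, we have $\Omega_C=P_t^*\omega$ for every Cauchy surface $C$.

The last sentence is the theorem of [1].

## 3. Proof

**Step 1: vary the action covariantly.** If $\partial R=C-C'+\Gamma$, then $\partial\Gamma=\partial C'-\partial C$. Integrating (1) and applying Stokes' theorem on $R$ and on $\Gamma$ gives
$$
\delta S_R(X)=\int_R E\cdot X-\int_\Gamma b\cdot X+\alpha_C(X)-\alpha_{C'}(X). \tag{6}
$$

**Step 2: vary it canonically.** By (4) and the product rule,
$$
\delta\mathcal L(X)=\sum_{k=0}^K\big\langle p_k+\dot p_{k+1},X^{(k)}\big\rangle
=\langle p_0,X\rangle+\frac d{dt}\sum_{k=1}^K\big\langle p_k,X^{(k-1)}\big\rangle .
$$
So (3) and (5) give
$$
\delta S_{[s,t]}(X)=\int_s^t\langle p_0,X\rangle\,d\tau+\beta_t(X)-\beta_s(X). \tag{7}
$$

**Step 3: switch the variation on just before time $t$.** Fix $\phi$, $X$ and $t$. For $\varepsilon>0$ choose a smooth $\chi_\varepsilon:\mathbb R\to[0,1]$ equal to $0$ near $t-\varepsilon$ and to $1$ near $t$. Apply (6) and (7) to $\chi_\varepsilon X$ on the slab $[t-\varepsilon,t]\times\Sigma$.

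By locality, the endpoint terms at $t-\varepsilon$ vanish, and those at $t$ equal $\alpha_{\Sigma_t}(X)$ and $\beta_t(X)$. The remaining terms contain no derivative of $\chi_\varepsilon$. In each formula they have the form $\int_{t-\varepsilon}^t\chi_\varepsilon(\tau)\,r(\tau)\,d\tau$, with $r$ continuous and independent of $\varepsilon$, so they are $O(\varepsilon)$. Therefore
$$
\boxed{\ \alpha_{\Sigma_t}(X)=\lim_{\varepsilon\to0}\ \delta S_{[t-\varepsilon,t]}(\chi_\varepsilon X)=\beta_t(X).\ } \tag{8}
$$
This is $\alpha_{\Sigma_t}=P_t^*\lambda$. Applying $\delta$ gives $\Omega_{\Sigma_t}=P_t^*\omega$.

Finally, on $\mathrm{Sol}$, formula (6) with $C'=\Sigma_t$ reads $\alpha_C-\alpha_{\Sigma_t}=\delta S_R$. Since $\delta^2=0$, we get $\Omega_C=\Omega_{\Sigma_t}=P_t^*\omega$ there. $\qquad\blacksquare$

## 4. Complements

Nothing in this section is needed for the proof.

### 4.1. The explicit formula of [1]

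In [1] the variations of the spatial Lagrangians are taken to split in the same way as (1). After integration over $\Sigma$, this says that there are densities $A^{(k)}$ and $B^{(k)}$ with
$$
\langle\partial_k\mathcal L,w\rangle=\int_\Sigma A^{(k)}\cdot w-\int_{\partial\Sigma}B^{(k)}\cdot w. \tag{9}
$$
The recursion (4) gives $p_{\mu+1}=\sum_{k=\mu+1}^K(-\tfrac d{dt})^{k-1-\mu}\partial_k\mathcal L$. When (9) holds, substitution in (5) turns the theorem into
$$
\Omega_{\Sigma_t}=\sum_{k=1}^K\sum_{\mu=0}^{k-1}\left\{\int_\Sigma\delta\Big[\big(-\tfrac d{dt}\big)^{k-1-\mu}A^{(k)}\Big]\wedge\delta q^{(\mu)}-\int_{\partial\Sigma}\delta\Big[\big(-\tfrac d{dt}\big)^{k-1-\mu}B^{(k)}\Big]\wedge\delta q^{(\mu)}\right\}.
$$
This is the expression obtained in [1].

### 4.2. The form depends only on the action

This fact, due to [2], also follows from the cutoff. The middle term of (8) does not involve $\Theta$ or $\theta$, so their choice is irrelevant.

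Now let two pairs of Lagrangians satisfying (1) define the same action, so that their first variations agree on variations supported in a bounded time interval. Work with the difference of the two pairs.

Applying (6) to $\chi X$, for every compactly supported cutoff $\chi(t)$, shows that the time integrand of $\int E\cdot X-\int b\cdot X$ vanishes identically. Hence $\alpha_{\Sigma_t}-\alpha_{\Sigma_s}=\delta S_{[s,t]}$, and so $\Omega_{\Sigma_t}=\Omega_{\Sigma_s}$ on all of $\mathcal F$. Evaluate this identity on $(\chi X,Y)$, with $\chi=0$ near $s$ and $\chi=1$ near $t$. The result is $\Omega_{\Sigma_t}(X,Y)=0$, so the two pairs give the same form.

### 4.3. An example

Take a scalar field on $\mathbb R\times[0,1]$, with subscripts denoting derivatives. For constants $m$ and $c$, let
$$
L=\tfrac12(\phi_t^2-\phi_x^2)\,dt\wedge dx,\qquad
\ell|_{x=1}=\big(\tfrac m2\phi_t^2+c\,\phi_{tx}\big)\,dt,\qquad \ell|_{x=0}=0.
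$$
Then (1) holds with
$$
\Theta(X)=\phi_tX\,dx+\phi_xX\,dt,\qquad
\theta(X)|_{x=1}=-(m\phi_tX+cX_x),\qquad\theta|_{x=0}=0,
$$
so that
$$
\alpha_{\Sigma_t}(X)=\int_0^1\phi_tX\,dx+(m\phi_tX+cX_x)\big|_{x=1}.
$$
On the canonical side, $\mathcal L=\frac12\int_0^1(\dot q^2-q_x^2)\,dx+\frac m2\dot q(1)^2+c\,\dot q_x(1)$. Hence
$$
\langle p_1,w\rangle=\int_0^1\dot q\,w\,dx+m\,\dot q(1)\,w(1)+c\,w_x(1),
$$
in agreement with (8).

The term with $c$ is a total time derivative and does not affect $\Omega$. For $c\ne0$, however, it makes $p_1=\partial_1\mathcal L$ unbounded in the supremum norm, so $p_1$ is not of the form (9). Thus (9) does not follow from (1), and the theorem above covers Lagrangians for which it fails.
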